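\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\cnd}{\mskip 2mu | \mskip 2mu}
\DeclareMathOperator{\KS}{\mathrm{C}\mskip 1mu}

\title{Complexity profiles over a string\\ depend only on its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The profile of a tuple of strings lists the Kolmogorov complexities of all its subtuples. Fix a string $x$ and consider the profiles of all tuples $(x,y_1,\ldots,y_k)$. Romashchenko, Shen and Zimand~\cite[Q5]{rsz} asked whether this set is determined, with logarithmic precision, by the complexity of~$x$. We prove that it is. More precisely, (a)~for strings of length at most $n$ the error is $O(2^k\log n)$; (b)~a similar statement holds for several independent strings in place of $x$, and for complexities measured with two different oracles; (c)~the error bound is optimal up to a constant factor, in both $k$ and $n$, as long as $2^k\le n^{1/5}$.

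We also prove a zero--one law for quantities defined from profiles with arbitrary alternations of quantifiers: such a quantity can tell apart two strings of equal complexity only if one of them has information about the halting problem.
\end{abstract}

\section{Introduction: is all information alike?}\label{sec:intro}

Suppose that you have a secret and want to give notes to several people, so that certain groups can restore the secret while certain other groups learn nothing about it. A friend has already managed this, using short notes, for another secret that contains the same amount of information. Does it follow that equally short notes exist for your secret? Or are some pieces of information harder to divide than others?

Let us measure the amount of information in a string $x$ by its plain Kolmogorov complexity $\KS(x)$. If $x$ is the secret and $y_1,\ldots,y_k$ are the notes, all our requirements can be expressed through the complexities of the subtuples of $(x,y_1,\ldots,y_k)$. The list of these complexities is called the \emph{profile} of the tuple, and we say that it is \emph{realized over $x$}. So we want to know whether the same profiles are realized over any two strings of equal complexity.

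This is Question~5 in the list of open problems compiled by Romashchenko, Shen and Zimand~\cite[Section~3]{rsz}. It is offered there as a precise way of asking whether a string has any information-theoretic characteristic other than its complexity, and a positive answer is described as a finite counterpart of Kolmogorov's zero--one law.

For a \emph{pair} of strings in place of $x$ the answer has long been known to be negative. G\'acs and K\"orner~\cite{gk} found that the mutual information of two strings can sometimes be written down as a third string and sometimes cannot, and the profile of the pair does not tell which is the case; see also~\cite{cmrsv} and~\cite[Chapter~11]{suv}. The closest positive results concern oracles. The set of all possible profiles is the same for every oracle (see~\cite[Section~2]{rsz}); this follows from the typization technique of Hammer, Romashchenko, Shen and Vereshchagin~\cite{hrsv}. Muchnik and Romashchenko~\cite{mr} studied the profiles realized over a given tuple and showed that, for stochastic tuples, they are stable under random oracles. The first result gives no control over the strings that realize a profile, and the second one keeps the given tuple unchanged. We have to replace a given string by another given string.

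We answer the question positively in Section~\ref{sec:positive}. We show that (1)~every profile realized over $x$ is realized, with error $O(2^k\log n)$, over \emph{every} string of the same complexity (Theorem~\ref{thm:main}). The proof is short: it combines typization with the covering argument from Lautemann's proof~\cite{lautemann} that BPP lies in the polynomial hierarchy. It shows at the same time that (2)~one string may be replaced by several independent ones, and the oracle may be changed as well (Theorem~\ref{thm:transfer}). These results concern a single existential quantifier over the $y_i$. For alternating quantifiers we prove that (3)~two strings of equal complexity behave alike provided that they have no information about the halting problem (Theorem~\ref{thm:zero-one} and Corollary~\ref{cor:quantifiers}).

One may wonder whether the error term, which is exponential in $k$ and depends on the lengths of the auxiliary strings, is only a defect of the proof. In Section~\ref{sec:negative} we show that both features are unavoidable (Theorem~\ref{thm:lower}).

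\section{Strings of equal complexity are interchangeable}\label{sec:positive}

\subsection{Profiles}\label{subsec:profiles}

We use only basic facts about complexity; all of them can be found in~\cite{suv}. Logarithms are binary, and $n\ge2$. We fix an optimal decompressor with access to an oracle and write $\KS^X$ for the complexity with oracle $X$. Constants in the $O(\cdot)$-notation depend only on this decompressor unless we say otherwise. In particular, they do not depend on the oracle or on the number of strings.

Recall that for every $u$ there are fewer than $2^t$ strings $v$ with $\KS^X(v\cnd u)<t$. Recall also the Kolmogorov--Levin formula
$$
\KS^X(u,v)=\KS^X(u)+\KS^X(v\cnd u)+O(\log(\KS^X(u,v)+2)).
$$

For a tuple $w=(w_1,\ldots,w_N)$ and a non-empty set $I\subseteq\{1,\ldots,N\}$ we denote by $w_I$ the subtuple with indices in $I$. A tuple of length one is identified with its only element. If $A$ is a set of $N$-tuples, then $A_I=\{w_I\colon w\in A\}$ is its projection.

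\begin{definition}
The \emph{$X$-profile} of a tuple $w$ is the function $I\mapsto\KS^X(w_I)$ on non-empty sets of indices. With no oracle we call it the \emph{profile} of $w$. The \emph{distance} between two profiles $p$ and $p'$ is $\max_I|p(I)-p'(I)|$.
\end{definition}

Here is the answer to the question from the introduction.

\begin{theorem}\label{thm:main}
Let $x,x',y_1,\ldots,y_k$ be strings of length at most $n$, and let $|\KS(x)-\KS(x')|\le\delta$. Then there exist strings $y'_1,\ldots,y'_k$ of length at most $n$ such that the distance between the profiles of $(x,y_1,\ldots,y_k)$ and $(x',y'_1,\ldots,y'_k)$ is $O(\delta+2^k\log n)$.
\end{theorem}

The roles of $x$ and $x'$ are symmetric. So for a fixed $k$ and $\KS(x)=\KS(x')+O(\log n)$, each of the two sets of profiles lies in the $O(\log n)$-neighborhood of the other.

\begin{remark}
It is enough to bound the complexities of the given strings instead of their lengths. Indeed, a string is computable from its shortest program, and the first shortest program to halt can be found from the string and its complexity. So replacing all the strings by these programs changes the profile only by $O(k\log n)$.
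\end{remark}

\subsection{Transferring a profile}\label{subsec:transfer}

We prove Theorem~\ref{thm:main} in a more general form, since this needs no additional work.

\begin{theorem}\label{thm:transfer}
Let $X$ and $X'$ be oracles, and let $x_1,\ldots,x_r$, $x'_1,\ldots,x'_r$ and $y_1,\ldots,y_k$ be strings of length at most $n$. Let $\delta\ge0$ be an integer such that
$$
\sum_{j=1}^r\max\bigl(\KS^X(x_j),\KS^{X'}(x'_j)\bigr)\le
\min\bigl(\KS^X(x_1,\ldots,x_r),\KS^{X'}(x'_1,\ldots,x'_r)\bigr)+\delta.
\eqno(*)
$$
Then there exist strings $y'_1,\ldots,y'_k$ of length at most $n$ such that the distance between the $X$-profile of $(x_1,\ldots,x_r,y_1,\ldots,y_k)$ and the $X'$-profile of $(x'_1,\ldots,x'_r,y'_1,\ldots,y'_k)$ is $O(\delta+2^{r+k}\log n)$.
\end{theorem}

For small $\delta$ the condition $(*)$ says that each of the two $r$-tuples consists of independent strings, and that corresponding strings have about the same complexity. For $r=1$ it reads $|\KS^X(x_1)-\KS^{X'}(x'_1)|\le\delta$, so Theorem~\ref{thm:main} is a special case.

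\begin{proof}
Let $N=r+k$ and $L=2^N\log n$. We may assume that $N\le n$. Otherwise all the complexities in question are $O(Nn)=O(2^N)$, and any strings $y'_i$ will do. Under this assumption the complexities of all subtuples are $O(n^2)$, so each of these numbers can be written with $O(\log n)$ bits.

Denote the tuple $(x_1,\ldots,x_r,y_1,\ldots,y_k)$ by $w$ and its $X$-profile by $p$. Let $P=\KS^X(w)$ and $R=\{1,\ldots,r\}$.

The plan is as follows. First we forget $w$ and $X$, keeping only a simple finite set whose typical elements have profile $p$. Then we see that the first $r$ components of these elements, suitably encoded, fill a noticeable part of a Boolean cube. A few shifts of this part cover the \emph{entire} cube, including the point formed by the shortest programs for $x'_1,\ldots,x'_r$.

The first step is a version of the typization argument from~\cite{hrsv,rsv}; see also~\cite[Chapter~10]{suv}. We include the proof because we need the dependence on $N$.

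\begin{lemma}\label{lem:typization}
There exist a non-negative integer $D=O(L)$ and a set $A$ of $N$-tuples of strings of length at most $n$ such that

\textup{(a)}~$\#A\ge2^{P-D}$;

\textup{(b)}~$\#A_I\le2^{p(I)+1}$ for every non-empty $I$;

\textup{(c)}~for every non-empty $I$, each element of $A_I$ has at most $2^{P-p(I)+D}$ preimages in $A$;

\textup{(d)}~the list $(n,N,p,D,A)$ has complexity $O(L)$ \textup(with no oracle\textup).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:typization}]
Let $B$ be the set of all $N$-tuples $v$ of strings of length at most $n$ such that
$$
\KS^X(v_I)\le\KS^X(w_I)\quad\text{and}\quad\KS^X(v\cnd v_I)\le\KS^X(w\cnd w_I)
$$
for all non-empty $I$. This set contains $w$. To enumerate it with oracle $X$, it suffices to know $n$, $N$ and the right hand sides of these inequalities, which is $O(L)$ bits in total. Specifying $w$ by its position in the enumeration, we get $P\le\log\#B+O(L)$.

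The first inequality in the definition of $B$ gives $\#B_I\le2^{p(I)+1}$. The second one shows that each element of $B_I$ has at most $2^{\KS^X(w\cnd w_I)+1}$ preimages. Since $w_I$ is computable from $w$ and $I$, the Kolmogorov--Levin formula gives
$$
\KS^X(w\cnd w_I)\le P-p(I)+O(N+\log n).
$$
Hence $B$ has properties (a)--(c) for some $D=O(L)$.

These three properties do not mention the oracle, and they can be checked for any finite set once $n$, $N$, $p$ and $D$ are given. We have just seen that a set with these properties exists. Let $A$ be the first one found by an exhaustive search. It is computable from $(n,N,p,D)$, and this gives~(d).
\end{proof}

Call an element $u\in A_R$ \emph{heavy} if it has at least $2^{P-p(R)-D-2}$ preimages in $A$. By~(b), the elements that are not heavy have at most $2^{P-D-1}$ preimages in total. By~(a), the heavy ones then have at least $2^{P-D-1}$ preimages in total. By~(c), there are at least $2^{p(R)-2D-1}$ heavy elements.

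Now let
$$
m_j=\max\bigl(\KS^X(x_j),\KS^{X'}(x'_j)\bigr)+1\quad\text{for }j\in R,
\qquad m=m_1+\ldots+m_r.
$$
By~(b), the set $A_{\{j\}}$ has at most $2^{m_j}$ elements. Number them in lexicographic order by $m_j$-bit strings. The \emph{code} of a tuple $u=(u_1,\ldots,u_r)\in A_R$ is the concatenation of the numbers of its components; different tuples get different $m$-bit codes. Let $G\subseteq\{0,1\}^m$ be the set of codes of heavy tuples. The condition $(*)$ gives $p(R)\ge m-r-\delta$, so
$$
\#G\ge2^{m-d},\qquad\text{where }d=\delta+r+2D+1=O(\delta+L).
$$

The next lemma is Lautemann's observation~\cite{lautemann}. Here $\oplus$ denotes bitwise addition modulo~$2$.

\begin{lemma}\label{lem:shifts}
There is a list $S$ of $m2^d$ strings of length $m$ with the following property: for every $q\in\{0,1\}^m$ there is some $s$ in $S$ such that $q\oplus s\in G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shifts}]
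Choose the elements of $S$ uniformly and independently. The probability that the property fails for a given $q$ is at most $(1-2^{-d})^{m2^d}\le e^{-m}<2^{-m}$. So with positive probability it fails for no $q$.
\end{proof}

Let $S$ be the first list with this property. It is computable from $G$, $m$ and $d$.

Now we turn to the strings $x'_j$. For each $j$, run in parallel with oracle $X'$ all programs of length $\KS^{X'}(x'_j)$, and take the first one that prints $x'_j$. Its length is less than $m_j$; append $10\ldots0$ to get a string $q_j$ of length $m_j$. Let $q=q_1\ldots q_r$. Choose $s$ in $S$ such that $q\oplus s\in G$, and let $u=(u_1,\ldots,u_r)$ be the heavy tuple with code $q\oplus s$.

We claim that $u_j$ and $x'_j$ carry the same information. Consider the \emph{advice} that consists of the list from Lemma~\ref{lem:typization}(d), the numbers $r$ and $d$, all the numbers $m_j$ and $\KS^{X'}(x'_j)$, and the position of $s$ in $S$. Its complexity is $O(\delta+L)$, and it determines $G$, $S$ and $s$. Assume that the advice, the index $j$ and the oracle $X'$ are given.
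\begin{itemize}
\item Knowing $u_j$, we find its number in $A_{\{j\}}$, add the $j$th block of $s$ to get $q_j$, remove the padding and run the program. This gives $x'_j$.
\item Knowing $x'_j$, we find $q_j$ as described above and add the $j$th block of $s$. This gives the number of $u_j$ in $A_{\{j\}}$, and hence $u_j$.
\end{itemize}
The same advice serves all $j$. Therefore, for arbitrary strings $y'_1,\ldots,y'_k$, the distance between the $X'$-profiles of
$$
(u_1,\ldots,u_r,y'_1,\ldots,y'_k)\quad\text{and}\quad(x'_1,\ldots,x'_r,y'_1,\ldots,y'_k)
$$
is $O(\delta+L)$. It remains to choose the $y'_i$ so that the first of these profiles is close to $p$.

By the claim, we have $\KS^{X'}(u)\ge\KS^{X'}(x'_1,\ldots,x'_r)-O(\delta+L)$, and by $(*)$ this is at least $m-O(\delta+L)$. On the other hand, putting together the shortest $X$-programs for $x_1,\ldots,x_r$, we see that $p(R)\le m+O(r\log n)$. Thus
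$$
\KS^{X'}(u)\ge p(R)-O(\delta+L).
$$
Since $u$ is heavy, it has a preimage $w'=(u_1,\ldots,u_r,y'_1,\ldots,y'_k)$ in $A$ such that
$$
\KS^{X'}(w'\cnd u)\ge P-p(R)-D-2.
$$
Adding the last two inequalities and using the Kolmogorov--Levin formula, we get
$$
\KS^{X'}(w')\ge P-O(\delta+L).\eqno(**)
$$

Let $I$ be any non-empty set of indices. The tuple $w'_I$ can be specified by $A$, $I$ and its position in $A_I$. So (b) and~(d) give
$$
\KS^{X'}(w'_I)\le p(I)+O(L).
$$
The whole tuple $w'$ can be specified by $A$, $I$, $w'_I$ and the position of $w'$ among the preimages of $w'_I$. So (c) and~(d) give
$$
\KS^{X'}(w')\le\KS^{X'}(w'_I)+P-p(I)+O(L).
$$
Together with $(**)$ this implies $\KS^{X'}(w'_I)\ge p(I)-O(\delta+L)$. So the distance between the $X'$-profile of $w'$ and $p$ is $O(\delta+L)$, and Theorems~\ref{thm:transfer} and~\ref{thm:main} are proven.
\end{proof}

\begin{remark}
Let $r=1$, let $x'_1=x_1=x$, and let one of the two oracles be trivial. We see that an oracle that does not change the complexity of $x$ does not change the set of profiles realized over $x$ (with logarithmic precision, for each fixed $k$). No assumption on $x$ and no further assumption on the oracle is needed.
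\end{remark}

\begin{remark}
The independence assumption in Theorem~\ref{thm:transfer} cannot be dropped even for $r=2$ and $k=1$, as the examples of non-extractable mutual information~\cite{gk,cmrsv} show.
\end{remark}

\subsection{More quantifiers: a zero--one law}\label{subsec:zero-one}

Theorem~\ref{thm:main} deals with properties of the form ``there exist $y_1,\ldots,y_k$ such that\ldots''. What about properties like ``for every $y_1$ there exists $y_2$ such that\ldots''? Since everything here is approximate, it is convenient to replace truth values by numbers, and quantifiers by minima and maxima.

\begin{definition}\label{def:quantity}
Fix $k$ and a computable integer-valued function $f(n,p)$, where $p$ ranges over integer vectors indexed like the profiles of $(k+1)$-tuples. Assume that $|f(n,p)-f(n,p')|$ never exceeds the distance between $p$ and $p'$. Let each of $Q_1,\ldots,Q_k$ be either $\min$ or $\max$. The family of functions
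$$
\Phi_n(x)=\mathop{Q_1}\limits_{|y_1|\le n}\ \ldots\ \mathop{Q_k}\limits_{|y_k|\le n}\ f\bigl(n,\text{ the profile of }(x,y_1,\ldots,y_k)\bigr),\qquad|x|\le n,
$$
is called an \emph{information quantity}.
\end{definition}

The only structural feature of these functions that we use is that they change little when $x$ is replaced by a string with almost the same information. Let $a\ge0$. We say that a real function $\Phi$ on strings of length at most $n$ is \emph{$a$-invariant} if
$$
|\Phi(x)-\Phi(x')|\le\max\bigl(\KS(x\cnd x'),\KS(x'\cnd x)\bigr)+a
$$
for all $x$ and $x'$. Such a function, computable or not, is almost constant on almost all strings of a given length.

\begin{theorem}\label{thm:zero-one}
Let $\Phi$ be an $a$-invariant function on strings of length at most $n$. For $m\le n$, let $M_m$ be the lower median of its values on $m$-bit strings.

\textup{(\textbf{a})}~There is an absolute constant $c$ such that, for all integers $t\ge0$, the fraction of $m$-bit strings $x$ with $|\Phi(x)-M_m|>t+a+c\log n$ is at most $2^{-t}$.

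\textup{(\textbf{b})}~Assume in addition that $\Phi$ is integer-valued and that its table has complexity at most $b$ with an oracle $Z$. Then for every string $x$ whose length and complexity are at most $n$ we have
$$
|\Phi(x)-M_{\KS(x)}|\le\KS(x)-\KS^Z(x)+2a+b+O(\log n).
$$
\end{theorem}

\begin{proof}
We use shifts again. Lemma~\ref{lem:shifts} does not help now, since the list it provides depends on the set being shifted, and the level sets of $\Phi$ may be very complex. Instead we take a list that works for all sets at once, at the price of leaving a small part of the cube uncovered. Such lists are known as small-bias sets~\cite{nn}, or generators of Cayley expanders~\cite{ar}; we recall the standard argument.

To prove~(a), we may assume that $t\le m+1$, since for $t=m+1$ the claim is that there are no exceptional strings at all. Let $\varepsilon>0$ be defined by $\varepsilon^2=2^{-t-2}$, and let $T=(m+2)2^{t+3}$. For a list $s_1,\ldots,s_T$ of $m$-bit strings and for $z\in\{0,1\}^m$ let
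$$
\lambda_z=\frac1T\sum_{i=1}^T(-1)^{\langle z,s_i\rangle}.
$$
For a random list and a fixed $z\ne0$, Hoeffding's inequality bounds the probability of $|\lambda_z|>\varepsilon$ by $2e^{-T\varepsilon^2/2}=2e^{-m-2}<2^{-m}$. So there is a list with $|\lambda_z|\le\varepsilon$ for all $z\ne0$. Take the first such list. It is computable from $m$ and $t$, so $\KS(s_i)\le t+O(\log n)$ for every $i$. By invariance, for a suitable constant $c$ we have
$$
|\Phi(x\oplus s_i)-\Phi(x)|\le t+a+c\log n
$$
for all $m$-bit strings $x$ and all $i$.

Let $g$ and $h$ be the indicator functions of the sets $\{x\colon\Phi(x)\le M_m\}$ and $\{x\colon\Phi(x)>M_m+t+a+c\log n\}$ in $\{0,1\}^m$, and let $\alpha\ge1/2$ and $\beta$ be the densities of these sets. We have shown that $g(x)h(x\oplus s_i)=0$ for all $x$ and $i$. Average this over $x$ and $i$ and expand $g$ and $h$ in the Fourier basis of the cube. The Cauchy--Schwarz inequality and Parseval's identity give
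$$
0=\alpha\beta+\sum_{z\ne0}\lambda_z\,\hat g(z)\,\hat h(z)\ge\alpha\beta-\varepsilon\sqrt{\alpha\beta}.
$$
Therefore $\alpha\beta\le\varepsilon^2$ and $\beta\le2^{-t-1}$. Deviations in the other direction are bounded in the same way, and (a) follows.

To prove~(b), let $m=\KS(x)$, and let $x^*$ be the first $m$-bit program that prints $x$ when all of them are run in parallel. Both $\KS(x\cnd x^*)$ and $\KS(x^*\cnd x)$ are $O(\log n)$, so $|\Phi(x)-\Phi(x^*)|\le a+O(\log n)$. If $|\Phi(x^*)-M_m|\le a+c\log n$, we are done, since $\KS(x)-\KS^Z(x)\ge-O(1)$.

Otherwise, let $t\ge0$ be the largest integer such that $|\Phi(x^*)-M_m|>t+a+c\log n$. Sort all $m$-bit strings by decreasing deviation of $\Phi$ from $M_m$, breaking ties lexicographically. By~(a), we have $t\le m$, and $x^*$ is among the first $2^{m-t}$ strings. So $x$ can be specified by $m$, $t$, the position of $x^*$ and the table of $\Phi$, and
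$$
\KS^Z(x)\le m-t+b+O(\log n).
$$
Thus $t\le\KS(x)-\KS^Z(x)+b+O(\log n)$. It remains to note that $|\Phi(x^*)-M_m|\le t+1+a+c\log n$ by the choice of~$t$.
\end{proof}

Let $\mathbf{0}'$ be the oracle for the halting problem, and let $I(x:\mathbf{0}')=\KS(x)-\KS^{\mathbf{0}'}(x)$ be the amount of information that $x$ shares with it.

\begin{corollary}\label{cor:quantifiers}
Let $\Phi_n$ be an information quantity, and let $x$ and $x'$ be strings of length at most $n$ with $\KS(x)=\KS(x')\le n$. Then
$$
|\Phi_n(x)-\Phi_n(x')|\le I(x:\mathbf{0}')+I(x':\mathbf{0}')+O(\log n).
$$
If all the $Q_i$ are minima, or all of them are maxima, then $|\Phi_n(x)-\Phi_n(x')|=O(\log n)$. The constants here depend on the quantity.
\end{corollary}

\begin{proof}
Replacing one string $v$ by another string $v'$ in a tuple changes its profile at most by $\max(\KS(v\cnd v'),\KS(v'\cnd v))+O(\log n)$. This bound survives the application of $f$ and of minima and maxima, so $\Phi_n$ is $O(\log n)$-invariant. Its table can be computed from $n$ with oracle $\mathbf{0}'$. Applying Theorem~\ref{thm:zero-one}(b) to both strings, we get the first statement. The second one follows from Theorem~\ref{thm:main}: a tuple $y_1,\ldots,y_k$ that is optimal for one of the strings can be transferred to the other.
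\end{proof}

\section{The precision cannot be improved}\label{sec:negative}

The term $2^k\log n$ in Theorem~\ref{thm:main} is, up to a constant factor, the number of bits needed to write a profile down. It appears for a real reason: the string $x$ may contain information \emph{about the profile itself}, and another string of the same complexity may not.

\begin{theorem}\label{thm:lower}
There is a constant $\varepsilon>0$ such that the following holds for all sufficiently large $n$ and all $k\ge1$ with $2^k\le n^{1/5}$. There exist strings $x,x',y_1,\ldots,y_k$ of length at most $n$ with $\KS(x)=\KS(x')+O(1)$ such that, for all strings $y'_1,\ldots,y'_k$, the distance between the profiles of $(x,y_1,\ldots,y_k)$ and $(x',y'_1,\ldots,y'_k)$ exceeds $\varepsilon2^k\log n$.
\end{theorem}

\begin{proof}
We give two constructions. The first one provides the bound $\frac13\log n$ for $k=1$, and therefore for every $k$ (add empty strings). The second one provides the bound $\frac15\,2^k\log n$ for all $k\ge k_0$, where $k_0$ is an absolute constant. Together they give the theorem with $\varepsilon=2^{-k_0}/5$.

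\smallskip
\emph{One auxiliary string.} We use the familiar fact that the length of a program carries information at no cost. Let $m=\lfloor\log n\rfloor-1$, and let $x'$ be an $m$-bit string with $\KS(x')\ge m$. Let $\ell\le n$ be the number with binary notation $1x'$; note that $\ell$ determines $m$. Take a string $v$ of length $m+\ell$ with $\KS(v\cnd\ell)\ge m+\ell$, and split it as $v=xy$, where $|x|=m$ and $|y|=\ell$.

Given $\ell$, we can describe $v$ by writing one of its two parts literally, followed by a program for the other part. So neither part can be compressed by more than a constant, and
$$
\KS(x)=m+O(1),\qquad\KS(y)=\ell+O(1),\qquad\KS(x,y)\ge m+\ell-O(1).
$$
In particular, $\KS(x)=\KS(x')+O(1)$.

Assume that the profile of $(x',y')$ is within distance $E=\frac13\log n$ of the profile of $(x,y)$. Then $|\ell-\KS(y')|\le E+O(1)$. A shortest program for $y'$ determines both $y'$ and $\KS(y')$. Together with the difference $\ell-\KS(y')$, it determines $\ell$ and hence $x'$. This difference has a self-delimiting code of length $O(\log\log n)$, so
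$$
m+\ell-E-O(1)\le\KS(x',y')\le\KS(y')+O(\log\log n)\le\ell+E+O(\log\log n).
$$
Thus $m\le\frac23\log n+O(\log\log n)$, which is false for large $n$.

\smallskip
\emph{Many auxiliary strings.} Here we count profiles. We construct many well separated profiles in which the $y_i$ add almost nothing to $x$. Over one fixed string there is not enough room for all of them.

Let $h=\lfloor\frac14\log n\rfloor$ and $\Delta=\lfloor\sqrt n\rfloor$. We read an $n$-bit string $x$ as follows. Its first $h(2^k-1)$ bits form the \emph{header} $t$, which lists integers $t_J\in\{0,\ldots,2^h-1\}$, one for each non-empty set $J\subseteq\{1,\ldots,k\}$. The header is followed by \emph{blocks} $z_J$ of lengths $\Delta t_J$, in a fixed order; the remaining bits are not used. Everything fits, since $n^{1/5}(h+n^{3/4})<n$ for large $n$. Let $y_i$ be the concatenation of the blocks $z_J$ with $i\in J$. Then $y=(y_1,\ldots,y_k)$ is computable from $x$ and $k$, so
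$$
\KS(x,y)\le n+O(\log n).
$$

For $I\subseteq\{1,\ldots,k\}$, let $\sigma_t(I)$ be the sum of $t_J$ over all $J$ that intersect $I$. The function $\sigma_t$ determines $t$. Indeed, $\sigma_t(\{1,\ldots,k\})-\sigma_t(I)$ is the sum of $t_J$ over all non-empty subsets $J$ of the complement of $I$, so we can find $t_J$ by induction on the size of $J$.

Call $x$ \emph{good} if $\KS(x)\ge n-1$. For a good $x$ and every non-empty $I$ we have
$$
\KS(y_I)=\Delta\sigma_t(I)+O(2^k\log n).
$$
To see this, note that $n$, $k$, $I$ and $t$ can be written with $O(2^k\log n)$ bits. Given these data, the tuple $y_I$ and the $\Delta\sigma_t(I)$ bits in the blocks $z_J$ with $J\cap I\ne\varnothing$ are computable from each other. This gives the upper bound. It gives the lower bound too, since $x$ can be restored from these data, $y_I$ and the other $n-\Delta\sigma_t(I)$ bits of $x$. For large $n$ the error term is less than $\Delta/8$, because $2^k\le n^{1/5}$.

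More than half of all $n$-bit strings are good. So at least half of all headers occur in good strings. For each such header $t$ choose a good string $x^t$ with this header, and let $y^t$ be the corresponding tuple. Fix also an arbitrary good string $x'$. All these strings $x^t$ and $x'$ have complexity $n+O(1)$.

Let $E=\frac15\,2^k\log n$; for large $n$ we have $E<\Delta/8$. Assume that for each of our headers $t$ there is a $k$-tuple $v^t$ such that the profile of $(x',v^t)$ is within distance $E$ of the profile of $(x^t,y^t)$. Then
$$
|\KS(v^t_I)-\Delta\sigma_t(I)|<\Delta/4
$$
for every non-empty $I$. So $v^t$ determines the integers $\sigma_t(I)$, and different headers give different tuples $v^t$. Hence there are at least $2^{h(2^k-1)-1}$ of these tuples.

On the other hand, $\KS(x',v^t)\le n+E+O(\log n)$ and $\KS(x')\ge n-1$. The Kolmogorov--Levin formula gives $\KS(v^t\cnd x')\le E+O(\log n)$. Counting programs, we conclude that
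$$
\Bigl\lfloor\tfrac14\log n\Bigr\rfloor(2^k-1)\le\tfrac15\,2^k\log n+O(\log n),
$$
where the hidden constant is absolute. This is false for large $n$ once $k$ is at least some constant $k_0$. So for some $t$ there is no suitable $v^t$, and the strings $x^t$, $x'$ and the tuple $y^t$ are as required.
\end{proof}

\begin{remark}
In the first construction both $x$ and $x'$ have complexity about $\log n$, so the error is a constant fraction of their complexity. Hence ``logarithmic precision'' in the question must refer to the size of the whole tuple, as it does in Theorem~\ref{thm:main}. With precision $O(\log\KS(x))$ the answer would be negative already for $k=1$.
\end{remark}

\section{Questions}

\begin{question}
Call a profile \emph{rigid} if all tuples with this profile admit the same extensions, i.e., the same profiles are realized over them, with logarithmic precision for every fixed number of added strings. By Theorem~\ref{thm:transfer}, profiles of independent strings are rigid, while the examples of~\cite{gk,cmrsv} provide profiles that are not. Which profiles are rigid?
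\end{question}

\begin{question}
For alternating quantifiers, Corollary~\ref{cor:quantifiers} gives logarithmic precision only for strings that share $O(\log n)$ bits with the halting problem. To treat the other strings, one could record \emph{where} this information lies. Let $N_j$ be the number of strings of complexity at most $j$. Assume that $\KS(x\cnd N_j)=\KS(x'\cnd N_j)+O(\log n)$ for all $j\le n^2$. Does every information quantity take the same value on $x$ and $x'$, up to $O(\log n)$?
\end{question}

\begin{question}
The set $A$ in Lemma~\ref{lem:typization} is found by an exhaustive search among objects of exponential size. Does Theorem~\ref{thm:main} have a version for space-bounded complexity, with a polynomial increase of the space bound?
\end{question}

\begin{thebibliography}{10}

\bibitem{ar}
N.~Alon, Y.~Roichman, Random Cayley graphs and expanders, \emph{Random Structures and Algorithms}, \textbf{5}(2), 271--284 (1994).

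\bibitem{cmrsv}
A.~Chernov, An.~Muchnik, A.~Romashchenko, A.~Shen, N.~Vereshchagin, Upper semi-lattice of binary strings with the relation ``$x$ is simple conditional to $y$'', \emph{Theoretical Computer Science}, \textbf{271}, 69--95 (2002).

\bibitem{gk}
P.~G\'acs, J.~K\"orner, Common information is far less than mutual information, \emph{Problems of Control and Information Theory}, \textbf{2}(2), 149--162 (1973).

\bibitem{hrsv}
D.~Hammer, A.~Romashchenko, A.~Shen, N.~Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, \emph{Journal of Computer and System Sciences}, \textbf{60}(2), 442--464 (2000).

\bibitem{lautemann}
C.~Lautemann, BPP and the polynomial hierarchy, \emph{Information Processing Letters}, \textbf{17}(4), 215--217 (1983).

\bibitem{mr}
An.~Muchnik, A.~Romashchenko, Stability of properties of Kolmogorov complexity under relativization, \emph{Problems of Information Transmission}, \textbf{46}(1), 38--61 (2010).

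\bibitem{nn}
J.~Naor, M.~Naor, Small-bias probability spaces: efficient constructions and applications, \emph{SIAM Journal on Computing}, \textbf{22}(4), 838--856 (1993).

\bibitem{rsv}
A.~Romashchenko, A.~Shen, N.~Vereshchagin, Combinatorial interpretation of Kolmogorov complexity, \emph{Theoretical Computer Science}, \textbf{271}, 111--123 (2002).

\bibitem{rsz}
A.~Romashchenko, A.~Shen, M.~Zimand, 27 open problems in Kolmogorov complexity, \emph{ACM SIGACT News}, \textbf{52}(4), 31--54 (2021); arXiv:2203.15109.

\bibitem{suv}
A.~Shen, V.~A.~Uspensky, N.~Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness}, Mathematical Surveys and Monographs, vol.~220, American Mathematical Society, 2017.

\end{thebibliography}

\end{document}
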